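\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Oscillator lattices with rough anharmonicities]{On the Infinite Volume Dynamics of Quantum Oscillator Lattices with Rough Anharmonicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lieb-Robinson bound in operator norm, and the norm convergence of the dynamics in the thermodynamic limit, for the harmonic lattice on $\bZ^d$ with bounded perturbations on which no regularity is imposed. Arbitrary bounded on-site operators, bounded measurable pair potentials, and Weyl integrals without finite moments are allowed. The proof rests on a smoothing inequality for time averages under the harmonic dynamics.
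\end{abstract}

\maketitle

\section{Introduction}

If $H_0$ is the Hamiltonian of a quantum system and $P$ is bounded and self-adjoint, then $H_0+P$ again generates a dynamics, whatever the form of $P$. In an extended system the perturbation is a sum of infinitely many local terms. One keeps the terms inside a finite set $\Lambda$ and asks whether the evolution of an observable converges as $\Lambda$ grows. For quantum spins it is enough to control the norms of the local terms \cite{BR}. The underlying reason is the Lieb-Robinson bound \cite{LR}, which shows that a distant term has little effect in a finite time.

For lattices of oscillators, Nachtergaele, Schlein, Sims, Starr and Zagrebnov \cite{NSSSZ} proved two theorems of this type, building on \cite{NRSS}. The first allows general bounded interactions, provided that all unbounded terms act on single sites; see also \cite{NS}. This excludes springs between the sites. Their main result, \cite[Theorem 5.1]{NSSSZ}, allows springs, but the perturbations must be integrals of Weyl operators,
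\begin{equation}\label{eq:weylint}
P_X=\int_{\mathbb C^X}W(z)\,\mu_X(dz),
\end{equation}
with bounds on the first and second moments of $|\mu_X|$. An on-site potential must then have two bounded derivatives, and the bound on the velocity grows with the second moment. A finite square well is not covered.

As far as we know, all later norm estimates for bounded perturbations retain one of these two restrictions. Buchholz \cite{Bu} treats continuous potentials vanishing at infinity, for oscillators not coupled by springs. Kanda \cite{Ka} allows springs on any graph of bounded degree and assumes a second Fourier moment. Convergence in a modified topology was obtained in \cite{ALN}. There has also been recent progress on unbounded anharmonicities \cite{DLL,LS,SKK}, with estimates that depend on the state.

In this paper we remove the regularity assumptions for the standard harmonic lattice on $\bZ^d$. We construct the dynamics, as a norm limit, for every perturbation
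\[
\sum_x P_x+\sum_{x\ne y}V_{xy}(q_x-q_y)
\quad\mbox{with}\quad
\sup_x\Big(\|P_x\|+\sum_{y}\big(\|V_{xy}\|_\infty+\|V_{yx}\|_\infty\big)\Big)<\infty .
\]
Here $P_x$ is any bounded self-adjoint operator at the site $x$, and $V_{xy}$ is any bounded real Borel function. Terms of the form \eqref{eq:weylint} may be added, under a condition on the total masses of the $\mu_X$ alone. For exponentially decaying interactions we obtain a linear light cone, whose velocity depends on the perturbation only through these norms. The limit is a group of automorphisms of a $C^*$-algebra which contains the Weyl operators $W(f)$ with $\sum_x|f(x)|^\theta<\infty$, where $\theta>0$ is a universal constant. By comparison, \cite{NSSSZ} allows all $f\in\ell^1$ and a general quasi-free dynamics. We show that neither of these can be retained once the moment conditions are dropped.

The difficulty is that a rough perturbation can displace an oscillator by an arbitrarily large amount $k$, and the springs make this felt at once at a distance which grows with $k$. We prove that the part of the perturbation responsible for such displacements has a time average of norm $O(k^{-\alpha})$. Time averages of potentials were used in \cite{BG,Bu,Ka} to gain compactness. Our estimate is of a different kind, and it uses the coupling to the rest of the lattice. Its proof adapts to Schatten norms the classical iteration for Vinogradov's mean value theorem \cite[Chapter 5]{Va}, read as a decoupling argument in the spirit of \cite{BDG}. The device of first making a cone thin is from \cite{PS}. No theorem from these three sources is needed. We then combine the estimate with the interpolation argument of \cite{NRSS,NSSSZ}, treating the time integrals in the manner of Young \cite{Yo}.

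Section~\ref{sec:harm} collects what we need about the harmonic lattice, and Section~\ref{sec:smooth} contains the smoothing inequality. In Section~\ref{sec:pert} we introduce the perturbations and prove the Lieb-Robinson bound. The main result, Theorem~\ref{thm:exist}, is in Section~\ref{sec:exist}, together with the two counterexamples and the question that we leave open.

\section{The Harmonic Lattice}\label{sec:harm}

\subsection{Weyl operators and the harmonic dynamics}
Fix $\omega\ge0$ and $\lambda_1,\dots,\lambda_d\ge0$, with at least one $\lambda_j$ positive. The formal Hamiltonian is $\langle p,p\rangle+\langle q,Kq\rangle$, where $K$ is the nearest-neighbor operator on $\bZ^d$ with Fourier multiplier
\[
\widehat K(\phi)=\omega^2+4\sum_{j=1}^d\lambda_j\sin^2(\phi_j/2).
\]
For $f,g\in\ell^1(\bZ^d)$ put $\sigma(f,g)=\operatorname{Im}\langle f,g\rangle$. The Weyl operators are $W(f)=e^{i\Phi(f)}$, with $\Phi(f)=\sum_x\big(\operatorname{Re}f(x)\,q_x+\operatorname{Im}f(x)\,p_x\big)$, and they satisfy $W(f)W(g)=e^{-i\sigma(f,g)/2}W(f+g)$. We write $\beta_u(B)=W(u)BW(u)^*$ for the phase space translations. Thus $\beta_u(W(f))=e^{i\sigma(f,u)}W(f)$. The harmonic dynamics is
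\[
\tau^0_t(W(f))=W(T_tf),\qquad T_t=e^{tL},\qquad L(a+ib)=-2Kb+2ia\quad(a,b\mbox{ real}).
\]
The maps $T_t$ are real-linear and preserve $\sigma$, and $L^2=-4K$. Since $L$ has range one, for every $\gamma>0$ and $n\ge0$,
\begin{equation}\label{eq:decay}
\Big|\Big(T_tf-\sum_{j<n}\frac{t^j}{j!}L^jf\Big)(y)\Big|\le C_{\gamma,n}|t|^n\sum_xe^{-\gamma|x-y|}|f(x)|\qquad(|t|\le1).
\end{equation}

We work in any representation on a separable Hilbert space in which $f\mapsto W(f)$ is strongly continuous on $\ell^1$ and $\tau_t^0=e^{itH_0}(\cdot)e^{-itH_0}$ for a self-adjoint $H_0$. For $\omega>0$, the ground state and thermal representations qualify. For any $\omega$, so does the direct integral of the time translates of the Fock representation. We denote by $\cM$ the von Neumann algebra generated by the Weyl operators. Operator integrals are understood in the strong sense.

\subsection{Observables of a single mode}
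A \emph{mode} is a finitely supported $e:\bZ^d\to\mathbb C$ with $\|e\|_2=1$. Given a mode, put $W_\eta=W(\eta_0e+\eta_1Le)$ for $\eta\in\bR^2$, and let $\cM(e)$ be the von Neumann algebra which these operators generate. It consists of all bounded observables built from $\Phi(e)$ and its time derivative. For instance, $\cM(\delta_x)$ is the algebra of all bounded operators at the site $x$.

On $\cM(e)$, the automorphism $\beta_u$ depends only on
\begin{equation}\label{eq:h}
h=\big(\sigma(e,u),\sigma(Le,u)\big)\in\bR^2,
\end{equation}
and we write it as $A\mapsto A^{[h]}$. Every $h$ occurs, because $\sigma(e,Le)>0$, and $W_\eta^{[h]}=e^{ih\cdot\eta}W_\eta$. The \emph{frequencies} of $A$ are the points in the support of the Fourier transform of $h\mapsto A^{[h]}$. If they satisfy $|\eta_0|\le k_0$ and $|\eta_1|\le k_1$, then Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\|A^{[h]}-A\|\le(k_0|h_0|+k_1|h_1|)\,\|A\|.
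\end{equation}
A multiplier $m(\eta)=\int e^{ih\cdot\eta}\check m(h)\,dh$ acts by $A\mapsto\int\check m(h)A^{[h]}\,dh$. This map is $\sigma$-weakly continuous and has norm at most $\|\check m\|_1$. A smooth radial dyadic partition of unity therefore gives
\begin{equation}\label{eq:LP}
A=\sum_{k=1,2,4,\dots}A^{(k)},\qquad\|A^{(k)}\|\le C\|A\|.
\end{equation}
The frequencies of $A^{(k)}$ satisfy $|\eta|\le2k$, and also $|\eta|\ge k/2$ when $k\ge2$. The partial sums are bounded, converge strongly, and are self-adjoint if $A$ is.

The next lemma is a variant of the operator Bernstein inequality, for which see \cite{AP}.

\begin{lem}\label{lem:comm}
If the frequencies of $A\in\cM(e)$ satisfy $|\eta|\le2k$, then for every bounded $B$,
\[
\|[A,B]\|\le C\|A\|\sup_{|\eta|\le k}\|[W_\eta,B]\|,
\]
with a universal constant $C$.
\end{lem}

\begin{proof}
Call the supremum $s$, and write $B_\eta=W_\eta BW_\eta^*$. Let $B'=\int k^{-2}\varphi(\eta/k)B_\eta\,d\eta$, where $\varphi$ is a smooth probability density supported in the unit disc. Then $\|B-B'\|\le s$. Choose $\psi\in C_c^\infty(\bR^2)$ equal to $1$ for $|\eta|\le3$. The function $G(\eta)=\psi(\eta/k)(B'_\eta-B')$ satisfies $\|\partial^aG\|\le C_ak^{-|a|}s$ for every multi-index $a$. Hence $G(\eta)=\int e^{ih\cdot\eta}\check G(h)\,dh$ with $\int\|\check G(h)\|\,dh\le Cs$. The identity
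\[
[A,B']=\int\check G(h)A^{[h]}\,dh
\]
holds for $A=W_\eta$ with $|\eta|\le3k$. It extends to the $\sigma$-weakly closed span of these operators. The given $A$ lies in that span: approximate it by combinations of the $W_\eta$, and apply a multiplier supported in $|\eta|\le3k$ which equals $1$ near $|\eta|\le2k$. Thus $\|[A,B']\|\le Cs\|A\|$, and the lemma follows.
\end{proof}

\subsection{A symplectic basis along an orbit}
Let $e$ be a mode supported in $X$. Here and in Section~\ref{sec:smooth}, both $a\lesssim b$ and $a=O(b)$ mean $|a|\le C|X|^cb$, where $c$ is universal and $C$ depends only on the harmonic model. We pair indices by $(2l)^*=2l+1$ and $(2l+1)^*=2l$. The following lemma is the only place where we need the springs to be present.

\begin{lem}\label{lem:basis}
There are vectors $b_0=e$, $b_1=Le$, $b_2,\dots,b_7$, with $\|b_j\|_2\le C$ and $b_j-L^je\in\operatorname{span}_\bR\{L^ie:i<j\}$, such that $\sigma(b_i,b_j)=0$ unless $i=j^*$. The numbers $m_l=\sigma(b_{2l},b_{2l+1})$ satisfy $0<m_l\le C$ and $m_l^{-1}\lesssim1$.
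\end{lem}

\begin{proof}
Write $e=a+ib$. For real polynomials $Q$ and $Q'$, the vectors $f=Q(L^2)e$ and $f'=Q'(L^2)e$ satisfy $\sigma(f,f')=\sigma(Lf,Lf')=0$ and
\[
\sigma(f,Lf')=2\int(QQ')(-4\widehat K)\,\big(|\hat a|^2+\widehat K|\hat b|^2\big)\,\frac{d\phi}{(2\pi)^d}.
\]
Let $Q_l$ be the monic orthogonal polynomials for this inner product, and put $b_{2l}=Q_l(L^2)e$ and $b_{2l+1}=Lb_{2l}$. The zeros of $Q_l$ lie in the range of $-4\widehat K$, which gives the upper bounds.

The probability density $|\hat a|^2+|\hat b|^2$ is at most $|X|$. Since some $\lambda_j$ is positive, the set where $\widehat K$ is within $s$ of a given number has measure at most $C\sqrt s$. Take $s$ to be a small multiple of $|X|^{-2}$. With probability at least $1/2$ we then have both $\widehat K\ge s$ and $|Q_l(-4\widehat K)|\ge s^l$. Hence $m_l\ge s^{2l+1}$.
\end{proof}

Let $\cE_0$ be the real span of $b_0,\dots,b_7$. The symplectic projection onto $\cE_0$ is
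\[
\pi v=\sum_{j=0}^7y_j(v)b_j,\qquad y_j(v)=(-1)^j\sigma(v,b_{j^*})/m_{\lfloor j/2\rfloor}.
\]
Expanding $e^{tL}$, we find for $|t|\le1$ and $i\le j\le7$ that
\begin{equation}\label{eq:taylor}
y_j(T_tb_i)=\frac{t^{j-i}}{(j-i)!}+O(|t|^{j-i+1}),\qquad\|(1-\pi)T_tb_i\|_2\lesssim|t|^{8-i}.
\end{equation}
For $j<i$ we only use $y_j(T_tb_i)=O(1)$.

\section{Time Averages under the Harmonic Dynamics}\label{sec:smooth}

We now prove the smoothing inequality. After localizing in phase space, we estimate a high Schatten norm of the time average. The estimate says that the average can be large only on a small fraction of the available states. This fraction turns out to be less than the reciprocal of their number.

\begin{thm}\label{thm:smooth}
There are a universal $\alpha\in(0,1]$ and a constant $C$, depending only on the harmonic model, with the following property. Let $e$ be a mode supported in $X$, let $k\ge2$, and let $I$ be an interval of length at most $1$. Suppose that $t\mapsto A_t\in\cM(e)$ is norm continuous, that $\|A_t\|\le1$, and that the frequencies of $A_t$ satisfy $k/2\le|\eta|\le2k$. Then
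\[
\Big\|\int_I\tau_t^0(A_t)\,dt\Big\|\le C|X|\,k^{-\alpha}.
\]
\end{thm}

\begin{proof}
We may assume that $k$ is large. Put
\[
p=10^5,\qquad M=\lfloor k^{1/(100p)}\rfloor,\qquad\delta=M^{-18}.
\]
It suffices to show that the left side is $O(M^{-1})$. Indeed, it is also at most $1$, so we can take a root to reduce the power of $|X|$ to one.

\smallskip
\emph{Step 1. Narrow frequency cells and short times.}
Use a smooth partition of unity in each variable $\eta_i$, with one bump in $|\eta_i|\le k^{-2}$ and the others of relative width comparable to $M^{-8}$. The product multipliers have uniformly bounded norms. They split $A_t$ into at most $C(M^8\log k)^2$ pieces, each with frequencies in a cell
\begin{equation}\label{eq:cell}
|\eta_i-\xi_i|\le M^{-8}|\xi_i|+k^{-2}\quad(i=0,1),\qquad k/4\le|\xi|\le4k.
\end{equation}
From now on $A_t$ denotes one such piece. Define $\varepsilon\in(0,1)$ and $\kappa$ by
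\[
\kappa=|\xi_0|+|\xi_1|/\varepsilon=\varepsilon^{-15/2}.
\]
Then $C^{-1}k^{-2/13}\le\varepsilon\le Ck^{-2/15}$. In particular $\varepsilon\le M^{-10p}$ and $\kappa\le k^2$, and on the cell we have $|\eta_0|\le2\kappa$ and $|\eta_1|\le2\kappa\varepsilon$. Cut $I$ into intervals of length $\varepsilon$ and a shorter remainder. Since $\tau^0_t$ is isometric, it is enough to prove
\begin{equation}\label{eq:goal}
\|S\|\lesssim\delta,\qquad S=\frac1\varepsilon\int_0^\varepsilon\tau_t^0(A_t)\,dt.
\end{equation}

\emph{Step 2. Reduction to a trace class operator.}
Riemann sums for $S$ converge strongly. We may therefore replace $t$ in the integrand by the nearest point $\bar t$ of a finite grid in $[0,\varepsilon]$ of mesh at most $k^{-3}$, provided that our bounds do not depend on the grid. All vectors involved then lie in a finite-dimensional complex subspace $\cE\supset\cE_0$. By the Stone-von Neumann theorem we may work in its Schr\"odinger representation, which is the tensor product of those of $\cE_0$ and of $\cE'=\cE\cap\ker\pi$.

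By Williamson's normal form, $\cE'$ has symplectic coordinates in which $\|v\|_2^2=\sum_id_i(v_{2i}^2+v_{2i+1}^2)$. Here $d_i\ge1$, because $|\sigma(v,v')|\le\|v\|_2\|v'\|_2$. Let $\Omega'$ be the oscillator vacuum in these coordinates. In $\cE_0$ define
\[
r_j=\frac1{\kappa\varepsilon^{j^*}},\qquad\cB=\{u\in\cE_0:|y_j(u)|\le\delta r_j,\ 0\le j\le7\},\qquad\chi=\frac1{|\cB|}\int_\cB W(u)\,du,
\]
using the symplectic volume. The operator $\chi$ is a self-adjoint contraction. Plancherel's formula for the Weyl transform gives
\begin{equation}\label{eq:dim}
\tr\chi^2=(2\pi)^4|\cB|^{-1}\lesssim\delta^{-8}\kappa^8\varepsilon^{28}=\delta^{-8}\varepsilon^{-32}.
\end{equation}
On $\cB\times\cB$ we have $|\sigma|\le C\delta^2\varepsilon^2\le1$. The twisted convolution that represents $\chi^2$ thus has real part at least $(C|\cB|)^{-1}$ on $\cB$, and so $\tr\chi^2\le C\tr\chi^4$.

Let $\Xi=\chi\otimes|\Omega'\rangle\langle\Omega'|$. For a self-adjoint Hilbert-Schmidt operator $Q=\int_\cE\widehat Q(u)W(u)\,du$, Plancherel's formula also gives, with $dv$ suitably normalized,
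\[
\int_\cE\beta_v(Q)\,S\,\beta_v(Q)\,dv=(\tr Q^2)\;\mathbb E\,\beta_u(S),
\]
where $u$ is random with density proportional to $|\widehat Q|^2$. Apply this with $Q=\Xi^2$. Since $\int\beta_v(\Xi)^2\,dv=\tr\chi^2$, the Cauchy-Schwarz inequality yields
\[
\|\mathbb E\,\beta_u(S)\|\le C\sup_v\|\Xi\,\beta_v(S)\,\Xi\|.
\]
Here $u=u_0+u'$, where $u_0\in2\cB$ and $u'$ is a standard Gaussian vector in the coordinates chosen on $\cE'$. Thus $|\sigma(b_j,u_0)|\lesssim\delta/(\kappa\varepsilon^j)$, and $\mathbb E|\sigma(v,u')|\le\|(1-\pi)v\|_2$ for $v\in\cE$. By \eqref{eq:bern} and \eqref{eq:taylor},
\[
\mathbb E\|\beta_u(S)-S\|\lesssim\kappa\sup_{\bar t}\mathbb E\big(|\sigma(T_{\bar t}e,u)|+\varepsilon|\sigma(T_{\bar t}Le,u)|\big)\lesssim\delta+\kappa\varepsilon^8\lesssim\delta.
\]
Finally, $\beta_v(S)$ has the same form as $S$, with each $A_{\bar t}$ translated. Hence \eqref{eq:goal} will follow once we show that $\|F_{[0,\varepsilon]}\|\lesssim\delta$, where
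\[
F_t=\chi\,\langle\Omega'|\tau^0_{\bar t}(A_{\bar t})|\Omega'\rangle\,\chi,\qquad F_J=\frac1{|J|}\int_JF_t\,dt.
\]
These operators act in the Schr\"odinger representation of $\cE_0$. They satisfy $\|F_J\|\le C$ and, in trace norm, $\|F_J\|_1\le C\tr\chi^2$. Their Schatten $p$-norms therefore obey
\begin{equation}\label{eq:trivial}
\|F_J\|_p^p\lesssim\delta^{-8}\varepsilon^{-32}.
\end{equation}

\emph{Step 3. The support of $\widehat F_t$.}
For $2\le j\le7$ put
\[
\varphi_j(s)=\xi_0\frac{s^j}{j!}+\xi_1\frac{s^{j-1}}{(j-1)!},\qquad a_j(\rho)=|\xi_0|\rho^j+|\xi_1|\rho^{j-1}.
\]
Write $F_t=\int_{\cE_0}\widehat F_t(v)W(v)\,dv$. We claim that for $t,t'\in[0,\varepsilon]$ and $v\in\operatorname{supp}\widehat F_t$,
\begin{equation}\label{eq:support}
|y_j(T_{-t'}v)-\varphi_j(t-t')|\lesssim M^{-8}a_j(|t-t'|)+r_j\qquad(2\le j\le7).
\end{equation}
Indeed, $v=v_0-(1-\pi)v_0+u$, where $u\in2\cB$ and $v_0=T_{\bar t}(\eta_0e+\eta_1Le)$ with $\eta$ in the cell. The vector $v_0$ satisfies \eqref{eq:support} by \eqref{eq:taylor} and \eqref{eq:cell}, because $\varepsilon\le M^{-8}$ and $k^{-2}\le r_j$. The other two terms contribute $O(r_j)$, since
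\begin{align*}
|\sigma((1-\pi)v_0,T_{t'}b_{j^*})|&\le\|(1-\pi)v_0\|_2\,\|(1-\pi)T_{t'}b_{j^*}\|_2\lesssim\kappa\varepsilon^{16-j^*}=\varepsilon r_j,\\
|\sigma(u,T_{t'}b_{j^*})|&\le\sum_i|y_i(T_{t'}b_{j^*})|\,|\sigma(u,b_i)|\lesssim\sum_i\frac{\varepsilon^{\max(i-j^*,0)}}{\kappa\varepsilon^i}\lesssim r_j.
\end{align*}

\emph{Step 4. An inequality between scales.}
For $i\ge0$ let $\rho_i=\varepsilon M^{-i}$, and define
\[
\ell_{ij}=\max\{a_j(\rho_i),r_j\},\qquad V_i=\prod_{j=2}^7\ell_{ij},\qquad N_i=\sup_{J\subset[0,\varepsilon],\ |J|=\rho_i}\|F_J\|_p,
\]
where $J$ ranges over intervals. We prove that
\begin{equation}\label{eq:scales}
N_i^p\lesssim\frac{V_{i+1}}{V_i}\,N_{i+1}^{p-44}\,N_{i+8}^{44}.
\end{equation}

Let $|J|=\rho_i$, and divide $J$ into $M$ equal intervals $J'$. For a unit vector $\psi$, Jensen's inequality gives
\[
\|F_J\psi\|^{p-44}\le\frac1M\sum_{J'}\|F_{J'}\psi\|^{p-44}\le\frac1M\sum_{J'}\langle\psi,|F_{J'}|^{p-44}\psi\rangle.
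\]
Multiply by $\|F_J\psi\|^{44}$ and sum over an eigenbasis of $|F_J|$. For at least one $J'$ we obtain
\[
\tr|F_J|^p\le\tr\big(|F_J|^{44}\,|F_{J'}|^{p-44}\big).
\]
Fix this $J'$ and a point $t'\in J'$. Now divide $J$ into $M^8$ equal intervals. The right side is the average, over all $44$-tuples of these, of
\begin{equation}\label{eq:term}
\tr\big(F_{J_1}^*F_{J_2}\cdots F_{J_{43}}^*F_{J_{44}}\,(F_{J'}^*F_{J'})^{(p-44)/2}\big).
\end{equation}
By H\"older's inequality, each term is at most $N_{i+8}^{44}N_{i+1}^{p-44}$ in absolute value.

The supports of Weyl transforms add under products, and the trace is a multiple of the transform at $0$. So \eqref{eq:term} vanishes unless $0$ lies in the sum of the supports of its factors. Note that $M^{-8}a_j(\rho_i)\le a_j(\rho_{i+1})$. By \eqref{eq:support}, a nonzero term therefore requires, for all choices of $t_n\in J_n$,
\begin{equation}\label{eq:event}
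\Big|\sum_{n=1}^{44}(-1)^n\varphi_j(t_n-t')\Big|\lesssim\ell_{i+1,j}\qquad(2\le j\le7).
\end{equation}
The fraction of nonzero terms is thus at most the probability of \eqref{eq:event} for independent uniform points $t_n\in J$.

With $s=(t-t')/\rho_i$, which ranges over a unit interval in $[-1,1]$, we have
\[
Z_j(t):=\frac{\varphi_j(t-t')}{a_j(\rho_i)}=c_0\frac{s^j}{j!}+c_1\frac{s^{j-1}}{(j-1)!},\qquad|c_0|+|c_1|=1,
\]
where $c_0$ and $c_1$ do not depend on $j$. These six polynomials have no constant term and are linearly independent, uniformly in $(c_0,c_1)$ by compactness. We use van der Corput's lemma in the following form \cite[Proposition 2.1]{SW}: if $Q$ is a real polynomial of degree at most $7$ with a nonconstant coefficient of size $R$, then $\int e^{iQ}$ over such an interval is at most $CR^{-1/7}$ in absolute value. The characteristic function of $Z(t)\in\bR^6$ is consequently bounded by $C(1+|\cdot|)^{-1/7}$. Since $44/7>6$, the sum $\sum_n(-1)^nZ(t_n)$ has a bounded density. It also has bounded support. The probability of \eqref{eq:event} is therefore
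\[
\lesssim\prod_{j=2}^7\min\Big\{1,\frac{\ell_{i+1,j}}{a_j(\rho_i)}\Big\}\le\frac{V_{i+1}}{V_i}.
\]
This proves \eqref{eq:scales}.

\smallskip
\emph{Step 5. Iteration.}
Put $U_i=V_iN_i^p$. Since $V_{i+1}/V_{i+8}\le M^{7\cdot27}$ and $7\cdot27\cdot44/p<1/10$, inequality \eqref{eq:scales} gives
\[
U_i\lesssim M^{1/10}\max\{U_{i+1},U_{i+8}\}.
\]
The ratios $a_j(\varepsilon)/r_j=\kappa^2\varepsilon^{j+j^*}$ for $2\le j\le7$ are $\varepsilon^{-10}$, $\varepsilon^{-6}$ and $\varepsilon^{-2}$, each taken twice. Let $i_*$ be the least integer with $M^{i_*}\ge\varepsilon^{-10}$. It is bounded by a universal constant. For $i\ge i_*$ we have $\ell_{ij}=r_j$, and hence $V_i/V_0=\varepsilon^{36}$. Iterating at most $i_*$ times and using \eqref{eq:trivial}, we get
\[
\|F_{[0,\varepsilon]}\|^p\le N_0^p\lesssim M^{i_*/10}\,\varepsilon^{36}\,\delta^{-8}\varepsilon^{-32}\le M\delta^{-8}\varepsilon^3\le\delta^p.
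\]
This proves \eqref{eq:goal} and the theorem.
\end{proof}

\section{Perturbing the Harmonic Dynamics}\label{sec:pert}

\subsection{The perturbations}
For each finite $X\subset\bZ^d$, let
\begin{equation}\label{eq:PX}
P_X=\int A_\zeta\,\nu_X(d\zeta),\qquad A_\zeta=A_\zeta^*\in\cM(e_\zeta),\quad\|A_\zeta\|\le1.
\end{equation}
Here $\nu_X$ is a finite positive measure on a parameter space, $e_\zeta$ is a mode supported in $X$, and $e_\zeta$ and $A_\zeta$ depend measurably on $\zeta$. Our only assumption concerns the total masses $\|\nu_X\|$:
\begin{equation}\label{eq:sum}
\mathcal J=\sup_x\sum_{X\ni x}|X|^2\,\|\nu_X\|<\infty.
\end{equation}
For finite $\Lambda$, set $P^\Lambda=\sum_{X\subset\Lambda}P_X$, and let $\tau_t^\Lambda$ be the Heisenberg dynamics of $H_0+P^\Lambda$.

\begin{ex}
1) Every bounded self-adjoint operator $P_x$ at the site $x$ is of this form, with $e=\delta_x$ and a point mass of size $\|P_x\|$.
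\end{ex}
\begin{ex}
2) With $e=(\delta_x-\delta_y)/\sqrt2$ we obtain $V(q_x-q_y)$ for every bounded real Borel function $V$. The mass is $\|V\|_\infty$.
\end{ex}
\begin{ex}
3) If $\mu_X$ is a finite, real, even measure, then \eqref{eq:weylint} equals $\int\pm\cos\Phi(z)\,|\mu_X|(dz)$. It has the form \eqref{eq:PX} with $\nu_X=|\mu_X|$. No moment of $\mu_X$ enters.
\end{ex}

\subsection{A Lieb-Robinson bound}
Fix $\mu>0$ and put
\[
\cK(x,y)=e^{-\mu|x-y|}+\sum_{X\ni x,y}|X|\,\|\nu_X\|.
\]
This kernel is symmetric, and its row sums are bounded by \eqref{eq:sum}. We call a bounded function $w:\bZ^d\to(0,\infty)$ \emph{admissible} if $\cK w\le C_ww$ for some constant $C_w$. The constant function $\mathbf 1$ is admissible. With $\theta=\alpha/24$, define
\[
|f|_w=\sum_x|f(x)|^\theta w(x),\qquad[B]_w=\sup_{0\ne f\in\ell^\theta}\frac{\|[W(f),B]\|}{|f|_w},\qquad w_X=|X|\sum_{y\in X}w(y).
\]
The quantity $|f|_w$ is subadditive, and $[\beta_u(B)]_w=[B]_w$. For admissible $w$ we have $|Lf|_w\le C|f|_w$, and \eqref{eq:decay} gives $|T_tf|_w\le C|f|_w$ for $|t|\le1$.

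\begin{thm}\label{thm:lrb}
Assume \eqref{eq:sum}, and let $w$ be admissible. There are numbers $C$ and $v$, depending only on the harmonic model and on upper bounds for $\mathcal J$ and $C_w$ (and on $\mu$), such that for all finite $\Lambda$, all $t\in\bR$ and all bounded $B$,
\begin{equation}\label{eq:lrb}
[\tau_t^\Lambda(B)]_w\le Ce^{v|t|}[B]_w.
\end{equation}
Moreover, if $e$ is a mode supported in $X$ and $A\in\cM(e)$, then
\begin{equation}\label{eq:lrb2}
\Big\|\Big[\int_0^t\tau_s^\Lambda(A)\,ds,\,B\Big]\Big\|\le Ce^{v|t|}\,\|A\|\,w_X\,[B]_w.
\end{equation}
\end{thm}

\begin{proof}
We write $\tau_t=\tau_t^\Lambda$, and $\nu$ for the sum of the measures $\nu_X$, $X\subset\Lambda$, on the disjoint union of their parameter spaces. Truncate the expansion \eqref{eq:LP} of every $A_\zeta$ at a common frequency $k_{\max}$. As $k_{\max}\to\infty$, the perturbations converge boundedly and strongly, and so do the propagators. It therefore suffices to treat the truncated system, with constants $C$ independent of $k_{\max}$ and $\Lambda$. We write the estimates for positive times; negative times are handled in the same way.

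\smallskip
\emph{Step 1. The interpolating unitary.}
Following \cite{NRSS,NSSSZ}, we compare the two dynamics by means of
\[
Y_f(s)=\tau_s(W(T_{-s}f))\,W(f)^*.
\]
It satisfies $Y_f(0)=1$ and
\begin{equation}\label{eq:ode}
Y_f'(s)=i\cL(s)Y_f(s),\qquad\cL(s)=\tau_s\big(P^\Lambda-\beta_{T_{-s}f}(P^\Lambda)\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:duh}
\begin{split}
Y_f(t)-1&=i\int_0^t\cL(s)Y_f(s)\,ds,\\
[Y_f(t),B]&=i\int_0^tY_f(t)Y_f(s)^*\,[\cL(s),B]\,Y_f(s)\,ds.
\end{split}
\end{equation}
We will find $t_*\in(0,1]$, with the same dependence as $C$, such that
\begin{equation}\label{eq:hyp}
\|Y_f(t)-1\|\le|t|^{1/2}|f|_{\mathbf 1},\qquad\|[Y_f(t),B]\|\le|t|^{1/2}|f|_w[B]_w
\end{equation}
for $|t|\le t_*$, all $f\in\ell^\theta$ and all $B$. Since $\tau_t(W(f))=Y_{T_tf}(t)W(T_tf)$, the second bound implies $[\tau_{-t}(B)]_w\le C[B]_w$. Then \eqref{eq:lrb} follows from the group property.

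We have $Y_{f+g}=Y_f\,\beta_f(Y_g)$, and $Y_f(t)$ is strongly continuous in $f$. It is thus enough to prove \eqref{eq:hyp} for $f=z\delta_x$. In that case
\[
\cL(s)=\sum_{k\le k_{\max}}\int\tau_s(D_s^{k,\zeta})\,\nu(d\zeta),\qquad D_s^{k,\zeta}=A_\zeta^{(k)}-\beta_{T_{-s}f}(A_\zeta^{(k)}).
\]
Put $a_{k,\zeta}=\sup_{|s|\le1}\|D^{k,\zeta}_s\|$, and let $X$ be the set to which $\zeta$ belongs. Then $a_{k,\zeta}\le C$. Combining this with \eqref{eq:decay}--\eqref{eq:bern}, we get $a_{k,\zeta}\le C(k|z|)^\vartheta\sum_{y\in X}e^{-\mu|x-y|}$ for $\vartheta\in\{\theta/2,\theta\}$. Two applications of admissibility give
\begin{equation}\label{eq:amp}
\int a_{k,\zeta}\,w_X\,\nu(d\zeta)\le C(k|z|)^\vartheta w(x)\qquad(\vartheta=\theta/2,\ \theta).
\end{equation}
The same holds with $\mathbf 1$ in place of $w$.

\smallskip
\emph{Step 2. Very short times.}
Let $[B]_w<\infty$, and put $n(t)=\sup_{|s|\le t}[\tau_s(B)]_w$ for $t\le1$. This is finite. Indeed, $w$ is bounded below on $\Lambda$, so \eqref{eq:duh} and \eqref{eq:amp} bound $\|Y_f(s)-1\|$ by some multiple of $|f|_w$. Lemma~\ref{lem:comm} gives
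\begin{equation}\label{eq:direct}
\|[\tau_s(D^{k,\zeta}_s),B]\|\le Ca_{k,\zeta}\,k^\theta\,w_X\,[\tau_{-s}(B)]_w.
\end{equation}
Hence $\|[Y_f(t),B]\|\le C'|f|_w\int_0^tn$ and $n(t)\le C[B]_w+C'\int_0^tn$, where $C'$ may depend on $k_{\max}$ but not on $B$ or $f$. By Gronwall's lemma, \eqref{eq:hyp} holds with $C'|t|$ in place of $|t|^{1/2}$. So \eqref{eq:hyp} is true on some interval around $0$.

It now suffices to prove the following: if $t\le t_*$ and \eqref{eq:hyp} holds on $[-t/2,t/2]$, then it holds at $\pm t$. We make this assumption in the next two steps. By the group property it gives
\begin{equation}\label{eq:apriori}
[\tau_s(B)]_w\le C[B]_w\qquad(|s|\le t).
\end{equation}

\emph{Step 3. Smoothing for the perturbed dynamics.}
Put $\Delta_k=k^{-16\theta}$, so that $\Delta_k^{3/2}=k^{-\alpha}$, and suppose that $\Delta_k\le t/2$. Let $e$ be a mode supported in $X$. Let $D_s\in\cM(e)$ be norm continuous, with $\|D_s\|\le a$ and with frequencies in $k/2\le|\eta|\le2k$. For an interval $I\subset[0,t]$ of length at most $\Delta_k$, we claim that $O_I=\int_I\tau_s(D_s)\,ds$ satisfies
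\begin{equation}\label{eq:block}
\|O_I\|\le Ca|X|\,k^\theta\Delta_k^{3/2},\qquad\|[O_I,B]\|\le Ca\,k^{5\theta}\Delta_k^{3/2}\,w_X[B]_w.
\end{equation}
By \eqref{eq:apriori} we may assume that $I$ starts at $0$.

Apply Lemma~\ref{lem:comm} with the unitary $e^{-isH_0}e^{is(H_0+P^\Lambda)}$ in the role of $B$. Together with \eqref{eq:hyp}, it gives
\[
\|\tau_s(D_s)-\tau_s^0(D_s)\|\le Ca\sup_{|\eta|\le k}\|\tau_s(W_\eta)-\tau^0_s(W_\eta)\|\le Ca\,\Delta_k^{1/2}k^\theta|X|.
\]
The first bound in \eqref{eq:block} now follows from Theorem~\ref{thm:smooth}.

For the second, put $b=[B]_w\sum_{y\in X}w(y)$, and fix a universal integer $n$ with $(k\Delta_k^n)^\theta\le k^{-1}$. Let $B'$ be the average of $\beta_u(B)$ over $u=\sum_{j=0}^nu_jL^je$ with $u_j\in[0,k^4]$. Then
\[
[B']_w\le[B]_w,\qquad\|B-B'\|\le Ck^{4\theta}b,\qquad\|[W(rL^je),B']\|\le C|r|\,k^{4\theta-4}\,b
\]
for real $r$ and $j\le n$. The last bound holds because the derivative of $\beta_{rL^je}(B')$ in $r$ is $k^{-4}$ times an average of translates of $\beta_{k^4L^je}(B)-B$.

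Let $|\eta|\le k$ and $s\in I$. By \eqref{eq:decay}, the vector $T_s(\eta_0e+\eta_1Le)$ is a combination of the $L^je$, $j\le n$, with coefficients at most $Ck$, plus a remainder $g$ with $|g|_w\le C(k\Delta_k^n)^\theta\sum_{y\in X}w(y)$. Thus $\|[\tau_s^0(W_\eta),B']\|\le Ck^{-1}b$. By \eqref{eq:hyp}, it follows that $\|[\tau_s(W_\eta),B']\|\le Ck^\theta\Delta_k^{1/2}b$. Lemma~\ref{lem:comm} now gives $\|[O_I,B']\|\le Cak^\theta\Delta_k^{3/2}b$. Adding $2\|O_I\|\,\|B-B'\|$ proves \eqref{eq:block}.

\smallskip
\emph{Step 4. Closing the induction.}
We estimate the contribution of each $k$ to the second integral in \eqref{eq:duh}, in units of $|z|^\theta w(x)[B]_w$.

If $\Delta_k>t/2$, we use \eqref{eq:amp}--\eqref{eq:apriori}. These values of $k$ contribute at most $Ct\sum k^{2\theta}\le Ct^{7/8}$ in total.

If $\Delta_k\le t/2$, divide $[0,t]$ into at most $2t/\Delta_k$ intervals of length at most $\Delta_k$. On each of them, replace $Y_f(s)$ by its value at the left endpoint $r$. By \eqref{eq:hyp},
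\[
\|Y_f(s)-Y_f(r)\|=\|Y_{T_{-r}f}(s-r)-1\|\le\min\{2,C\Delta_k^{1/2}|z|^\theta\}\le C\Delta_k^{1/4}|z|^{\theta/2}.
\]
By \eqref{eq:direct}, and \eqref{eq:amp} with $\vartheta=\theta/2$, the replacement costs at most $Ct\Delta_k^{1/4}k^{3\theta/2}=Ctk^{-5\theta/2}$. By \eqref{eq:block}, and \eqref{eq:amp} with $\vartheta=\theta$, what remains is at most $Ct\Delta_k^{1/2}k^{6\theta}=Ctk^{-2\theta}$.

Summing over dyadic $k$, we obtain
\[
\|[Y_f(t),B]\|\le Ct^{7/8}|f|_w[B]_w.
\]
The same argument applies to the first integral in \eqref{eq:duh}, with the weight $\mathbf 1$. There one uses $\|D_s^{k,\zeta}\|\le a_{k,\zeta}$ instead of \eqref{eq:direct}, and the first bound in \eqref{eq:block} instead of the second. The result is $\|Y_f(t)-1\|\le Ct^{7/8}|f|_{\mathbf 1}$. Choosing $t_*$ with $Ct_*^{3/8}\le1$ closes the induction. This proves \eqref{eq:hyp}, and hence \eqref{eq:lrb}.

It remains to prove \eqref{eq:lrb2}. Let $t\le t_*$ and expand $A$ by \eqref{eq:LP}. The boundedly many terms with $\Delta_k>t_*/2$ are controlled by Lemma~\ref{lem:comm}. Each of the others contributes at most $Ck^{5\theta}\Delta_k^{1/2}\|A\|w_X[B]_w$ by \eqref{eq:block}, and these bounds are summable. For larger $t$, divide $[0,t]$ into intervals of length at most $t_*$, use \eqref{eq:lrb}, and increase $v$.
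\end{proof}

\section{Existence of the Dynamics}\label{sec:exist}

The operators $B\in\cM$ such that $[B]_w<\infty$ for some positive summable $w$ form a $*$-algebra. Let $\cA$ be its norm closure. It does not depend on the perturbation. Since
\begin{equation}\label{eq:weylcomm}
\|[W(f),W(g)]\|\le\min\{2,|\sigma(f,g)|\}\le2\sum_x|f(x)|^\theta|g(x)|^\theta,
\end{equation}
the algebra $\cA$ contains $W(g)$ for all $g\in\ell^\theta(\bZ^d)$. Averaging over small translations shows that it also contains every local observable on which the phase space translations act norm continuously.

\begin{thm}\label{thm:exist}
Consider the harmonic lattice of Section~\ref{sec:harm}, with a perturbation \eqref{eq:PX} that satisfies \eqref{eq:sum}. For every $B\in\cA$, the limit
\[
\tau_t(B)=\lim_{\Lambda\uparrow\bZ^d}\tau_t^\Lambda(B)
\]
exists in norm, uniformly for $t$ in compact sets, and does not depend on the exhausting sequence. The maps $\tau_t$ form a group of $*$-automorphisms of $\cA$, and $t\mapsto\tau_t(B)$ is continuous in the strong operator topology.

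Suppose also that $\sum_{X\ni x,y}|X|\,\|\nu_X\|\le C_0F_a(|x-y|)$ for all $x,y$, where $F_a(r)=e^{-ar}(1+r)^{-d-1}$ and $a\ge0$. Then
\begin{equation}\label{eq:cone}
\|[\tau_t(W(f)),W(g)]\|\le Ce^{v|t|}\sum_{x,y}|f(x)|^\theta\,|g(y)|^\theta\,F_a(|x-y|)
\end{equation}
for all $f,g\in\ell^\theta$ and $t\in\bR$. The numbers $C$ and $v$ depend only on $a$, $C_0$ and the harmonic model.
\end{thm}

\begin{proof}
All the maps $\tau_t^\Lambda$ are isometric, so we may assume that $[B]_{w_0}<\infty$ for a positive summable $w_0$. Let $c$ be twice the norm of $\cK$ on $\ell^1$. Then $w=\sum_{n\ge0}c^{-n}\cK^nw_0$ is summable and admissible, and $[B]_w\le[B]_{w_0}$.

Let $\Lambda\subset\Lambda'$ and $Q=P^{\Lambda'}-P^\Lambda$. For $0\le g\le1$, let $\tau_t^g$ be the dynamics of $H_0+P^\Lambda+gQ$. Theorem~\ref{thm:lrb} applies to it with the same constants, and
\[
\frac{d}{dg}\tau_t^g(B)=i\Big[\int_0^t\tau_s^g(Q)\,ds,\ \tau_t^g(B)\Big].
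\]
By \eqref{eq:lrb2}, \eqref{eq:lrb} and admissibility,
\[
\|\tau_t^{\Lambda'}(B)-\tau_t^\Lambda(B)\|\le Ce^{2v|t|}[B]_w\sum_{X\not\subset\Lambda}\|\nu_X\|\,w_X\le Ce^{2v|t|}[B]_w\sum_{y\notin\Lambda}w(y).
\]
This proves the convergence. The bound \eqref{eq:lrb} passes to the limit, so $\tau_t$ maps $\cA$ into itself. The group law and the algebraic properties then pass to the limit as well. So does the continuity in $t$, because the convergence is locally uniform.

For \eqref{eq:cone}, take $\mu=a+1$ and $w(x)=\sum_y|g(y)|^\theta F_a(|x-y|)$. The convolution of $F_a$ with itself is at most $CF_a$, so $w$ is admissible with a constant independent of $g$. Also $[W(g)]_w\le2$ by \eqref{eq:weylcomm}. Now apply \eqref{eq:lrb} at time $-t$.
\end{proof}

\subsection{Two counterexamples}
We next show that without moment conditions, Theorem 5.1 of \cite{NSSSZ} fails both for general $f\in\ell^1$ and for general quasi-free dynamics. Both examples use
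\begin{equation}\label{eq:cos}
P_x=g_x\cos(k_xq_x),\qquad|g_x|\le1.
\end{equation}

\begin{prop}\label{prop:counter}
{\rm(i)} Let $\omega>0$, and work in the ground state representation. There are a perturbation \eqref{eq:cos}, a time $t$ and an $f\in\ell^1$ for which $\tau_t^\Lambda(W(f))$ does not converge in norm.

{\rm(ii)} On $\bZ$, replace $T_t$ by $e^{itE}$, where $(Ef)(x)=f(x-1)+f(x+1)$, and work in the Fock representation. There is a perturbation \eqref{eq:cos} for which $\tau_1^\Lambda(W(i\delta_0))$ does not converge in norm.
\end{prop}

\begin{proof}
(i) Put $c(s)=\operatorname{Re}(T_s\delta_0)(0)$, and fix $t\in(0,1]$ such that $c\ge1/2$ on $[0,t]$. Consider first the single term $g\cos(kq_0)$, and let $Y=Y_{i\epsilon\delta_0}(t)$. By \eqref{eq:ode}, in norm,
\[
\lim_{\epsilon\to0}\frac{Y-1}{\epsilon}=ikgR(g),\qquad R(g)=\int_0^tc(s)\,\tau_s(\sin kq_0)\,ds.
\]
Let $\rho$ be the centered Gaussian state obtained from the ground state by the squeezing $q_0\to k^{1/3}q_0$, $p_0\to k^{-1/3}p_0$. With $U=W(-k\delta_0/2)$ we have $UW(v)U=W(v-k\delta_0)$. Hence
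\[
2i\rho(UR(0)U)=\int_0^tc(s)\big(e^{-k^2v_-(s)/2}-e^{-k^2v_+(s)/2}\big)\,ds,
\]
where $v_\pm(s)$ is the variance of $\Phi(T_s\delta_0\pm\delta_0)$ in $\rho$. For large $k$ we have $v_+(s)\ge1$ and $v_-(s)\le C(s^2k^{-2/3}+s^4k^{2/3})$. Therefore $\|R(0)\|\ge C^{-1}k^{-2/3}$.

By the Dyson expansion, $R(g)$ is within $C/k$ of its Taylor polynomial of degree $\lceil\log k\rceil$ on $[-1,1]$. A polynomial of degree $n$ which is bounded by $1$ on $[-1,1]$ has derivative at most $n$ at $0$. It follows that
\[
\sup_{|g|\le1}\|kgR(g)\|\ge C^{-1}k^{1/3}/\log k.
\]
For each $j\ge1$ we can thus choose $k$, $g$ and $\epsilon>0$ so that the spectrum of $Y$ contains a point $e^{i\phi}$ with $2^j\epsilon\le|\phi|\le1$. Let the $j$th \emph{block} consist of $n=\lceil1/|\phi|\rceil$ lattice translates of this perturbation and of the function $i\epsilon\delta_0$. Then $1\le n|\phi|\le2$ and $n\epsilon\le2^{1-j}$. The sum $f$ of all these functions, over all blocks, belongs to $\ell^1$.

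Number the sites block by block, and let $Y_1,Y_2,\dots$ be the corresponding single-site unitaries. Each is a norm convergent Dyson series in Weyl operators. As two sites move apart, the associated Weyl operators commute asymptotically, and their ground state expectations factorize. Choosing the sites one after another, sufficiently far out, we can therefore arrange two things.

First, for every $N$, the unitary $Y_f(t)$ of the system perturbed at the first $N$ sites is within $1/10$ of $Y_1\cdots Y_N$.

Second, the product of the $Y_i$ over each block has an expectation value within $1/10$ of $e^{in\phi}$. To see this, take an approximate eigenvector of $Y$ of the form $G\Omega$, with $\Omega$ the ground state and $G$ a finite combination of Weyl operators, and apply the product of the $n$ translates of $G$ to $\Omega$.

Since $|e^{in\phi}-1|>9/10$, adding one block changes $\tau_t^\Lambda(W(T_{-t}f))=Y_f(t)W(f)$ by at least $1/2$ in norm. As $T_{-t}f\in\ell^1$, this proves (i).

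\smallskip
(ii) Here $(T_s\delta_x)(y)=i^{|x-y|}J_{|x-y|}(2s)$, where $J_n$ is the Bessel function. The fields $q_x(s)=\Phi(T_s\delta_x)$ with $x$ even therefore all commute. Take $g_x=1$ for even $x$ and $g_x=0$ for odd $x$. Solving \eqref{eq:ode} gives
\[
\tau_1^\Lambda(W(i\delta_0))=\exp\Big(i\sum_{x\in\Lambda\cap2\bZ}G_x\Big)W(T_1i\delta_0),
\]
where
\[
G_x=\int_0^1\Big\{\cos\big(k_xq_x(s)\big)-\cos\big(k_xq_x(s)\pm k_xJ_{|x|}(2-2s)\big)\Big\}\,ds.
\]
In the vacuum, $q_x(\cdot)$ is a continuous centered Gaussian process, so the zero path lies in its support. The spectrum of $G_x$ thus contains $1-\int_0^1\cos(k_xJ_{|x|}(2s))\,ds$. This number tends to $1$ as $k_x\to\infty$. If each $k_x$ is large enough, then $\|e^{iG_x}-1\|\ge1/2$ for all even $x$, and the limit does not exist.
\end{proof}

\subsection{Concluding comments}
The exponent $\theta$ given by our proof is very small, and we have not tried to optimize it. We also make no claim that $\tau_t$ extends from $\cA$ to $\cM$.

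For on-site perturbations, Theorem~\ref{thm:exist} assumes nothing beyond a uniform bound on the norms. The same is true for pair potentials and Weyl integrals of finite range, with the total mass as the norm of the latter. One would like to allow every uniformly bounded interaction of finite range, for instance an arbitrary bounded function of the two variables $q_x$ and $q_y$. We have not proved this. The gain in Step 4 of Section~\ref{sec:smooth} comes from a single chain $e,Le,L^2e,\dots$. A general multi-site operator couples to several such chains, and the number of states in \eqref{eq:dim} then exceeds the gain.

\end{document}
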